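# Penalised likelihood estimation of phase-type distributions with an unknown number of phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** How heavily the likelihood should be penalised when choosing the number of phases of a phase-type distribution is a long-standing open question. It is answered here up to constants. The log-likelihood gained by fitting $p$ phases to $n$ observations is shown to be at most a universal multiple of $p\log\log n$, simultaneously for all $p$ and with no restriction on the transition rates. A lower bound of the same order is obtained for fixed, large $p$. It follows that BIC is strongly consistent for the number of phases without a prior upper bound, that the minimal consistent penalty is of order $\log\log n$ per phase, and that the number of phases selected by AIC diverges. The results cover general, Coxian and hyperexponential models. A risk bound is also given for data which are not of phase type.

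## 1 Introduction

Phase-type distributions describe the time taken by an unobserved, finite state Markov jump process to reach an absorbing state. They can approximate any distribution on the positive half-line while keeping calculations in closed form. This has made them standard in queueing (Neuts, 1981), insurance (Bladt, 2022) and the study of hospital stays (Marshall and McClean, 2004).

With $p$ transient states, or *phases*, the density and survival function are
$$f(t)=\alpha e^{tA}a,\qquad S(t)=\alpha e^{tA}\mathbf 1,\qquad t>0. \tag{1.1}$$
Here $\alpha$ is a probability row vector, $A$ is an invertible $p\times p$ matrix with non-negative off-diagonal entries, and $a=-A\mathbf 1\ge0$. For a given $p$, the model is usually fitted by the EM algorithm of Asmussen et al. (1996).

The choice of $p$ is much less understood. Rydén (1997) showed that penalised likelihood estimators asymptotically do not underestimate it, which leaves open whether they overestimate it. AIC and BIC are in routine use, but there is no agreement even on the number of parameters to charge: a representation has $p^2+p-1$ of them, while the density depends on only $2p-1$. Bladt (2022, Remark 2.4) calls the appropriate amount of penalisation "a famous unsolved problem" in the field. Albrecher et al. (2022) propose penalties based on the Green matrix and study them numerically. Bladt and Yslas (2026) note the difficulty again, and select the dimension by diagnostic comparisons.

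The obstacle lies in the overfitted model. A superfluous phase can be left unvisited, duplicate another phase, take part in a fast cycle, or act on a time scale which shrinks with the sample size. The parameters are therefore not identifiable, and the likelihood ratio is not tight.

More is known for finite mixtures. Keribin (2000) proved BIC consistent under compactness, smoothness and linear independence conditions. Gassiat and van Handel (2013) removed the prior bound on the order and identified $\log\log n$ as the minimal penalty, for location mixtures with parameters in a bounded set. Nguyen and Nguyen (2025) weaken the smoothness conditions, keeping a compact parameter set and using a penalty slightly heavier than BIC. Other recent work treats BIC-type penalties under dependence (Mendes, 2026) and for hidden Markov models (arXiv:2612.43516). To the best of our knowledge, consistency of BIC has not been established for phase-type distributions with unrestricted rates.

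The aim of this paper is to determine the penalty that these models require, and there are three objectives. The first is to find the size of the overfitted likelihood ratio, for which upper and lower bounds are given in Section 2. The second is to decide which penalties recover the number of phases, and this is done in Section 3. The third, addressed in Section 3.2, is to control the selected density when no phase-type model is correct. Proofs are in the appendices.

### 1.1 Notations and set-up

Let $\mathcal P_p$ be the set of all densities (1.1) with $p$ phases. Throughout, $(\mathcal F_p)_{p\ge1}$ is any one of the following nested families, with $\mathcal F_0=\emptyset$.

- (F1) *General*: $\mathcal F_p=\mathcal P_p$.
- (F2) *Acyclic*: $A$ is upper triangular. These are the Coxian densities with $p$ phases (Cumani, 1982).
- (F3) *Hyperexponential*: $A$ is diagonal.

The observations $X_1,X_2,\dots$ are independent with density $f_0$ on $(0,\infty)$. We write
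$$\ell_n(f)=\sum_{i=1}^n\log f(X_i),\qquad \Lambda_n(p)=\sup_{f\in\mathcal F_p}\ell_n(f)-\ell_n(f_0).$$
The squared Hellinger distance is $h^2(f,g)=1-\int\sqrt{fg}$, and $\mathrm{KL}(f_0,g)=\int f_0\log(f_0/g)$. The Laplace transform of $f\in\mathcal P_p$ is $\phi_f(z)=\alpha(z-A)^{-1}a$, a rational function of degree at most $p$.

Given a penalty $\mathrm{pen}(n,p)\ge0$, the estimator $\hat p_n$ is the smallest maximiser of
$$\sup_{f\in\mathcal F_p}\ell_n(f)-\mathrm{pen}(n,p)$$
over all $p\ge1$, with $\hat p_n=\infty$ if there is none. The letters $c$ and $C$ denote positive constants whose values may change.

## 2 Asymptotic behaviour of the overfitted likelihood

Gassiat and van Handel (2013) bound the likelihood ratio, uniformly in the order, under a bracketing entropy condition on Hellinger balls. Overfitted phase-type models violate this condition unless a sieve is imposed, because a component of small weight can be placed at arbitrarily many time scales. The bound below needs no sieve. We consider two conditions on the true density.

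- **A1** *Boundedness*: for some $B<\infty$, $\sup_t f_0(t)\le B$ and $\int t f_0(t)\,dt\le B$.
- **A2** *Finite order*: $f_0\in\mathcal F_{p_0}\setminus\mathcal F_{p_0-1}$ for some $p_0\geq 1$.

Condition A2 implies A1. It also implies that $f_0(t)\sim ct^{\nu-1}$ as $t\to0$, for an integer $1\le\nu\le p_0$ (see Appendix B).

**Theorem 2.1.** *There are universal constants $C_0$ and $N_0$ with the following property. Assume A1, let $N\ge\max(N_0,B)$ be an integer, and let $x\ge0$. With probability at least $1-e^{-x}-4/N$,*
$$\ell_n(f)-\ell_n(f_0)+\frac n2h^2(f,f_0)\le C_0\,p\log\log N+2x \tag{2.1}$$
*for all $p\ge1$, all $f\in\mathcal P_p$ and all $N/2\le n\le N$.*

*Consequently, with $C_1=C_0+5$, almost surely for all large $n$,*
$$\ell_n(f)-\ell_n(f_0)+\frac n2h^2(f,f_0)\le C_1\,p\log\log n\qquad\text{for all }p\ge1,\ f\in\mathcal P_p. \tag{2.2}$$

The Hellinger term turns this into a bound on the estimation error. Any $\hat f\in\mathcal P_p$ with $\ell_n(\hat f)\ge\ell_n(f_0)$ eventually satisfies $h^2(\hat f,f_0)\le2C_1p\log\log n/n$. Under A2, overfitting is therefore compatible with consistent density estimation as long as $p=o(n/\log\log n)$.

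For fixed $p$, neither the factor $p$ nor the factor $\log\log n$ can be removed.

**Theorem 2.2.** *Assume A2. For every fixed integer $r\ge1$,*
$$\mathbb P\Big(\Lambda_n(p_0+r\nu)\ge\frac r9\log\log n\Big)\longrightarrow1 .$$

Theorem 2.1 is proved in Appendix A, and the argument is outlined here. A union bound over a fine net of $\mathcal P_p$ would cost a multiple of $p\log n$, which is already of the size of BIC. We show instead that all the likelihood ratios are controlled by a much smaller number of them.

First, $\phi_f$ is bounded by $100p$ in a sector which exceeds the right half-plane by an angle of order $1/p$. Quadrature of the inversion integral then replaces $f$ by an affine function of
$$y=(\phi_f(z_1),\dots,\phi_f(z_M)),\qquad M=O(p\log^2N),$$
where the nodes depend only on $p$ and $N$.

Second, the likelihood ratio is now a polynomial of degree $n$ in $y$. Near $f_0$ it can be truncated at degree $m=O(p\log^3N)$.

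Third, since $\phi_f$ is rational of degree at most $p$, the polynomials of degree $m$ in $y$ span a space of dimension only $H=(\log N)^{O(p)}$. Up to the truncation error, every likelihood ratio is then bounded by a sum of $H$ fixed ones, and the union bound costs $O(\log H)$.

Theorem 2.2 is proved in Appendix B by adding Erlang components at widely separated time scales. This is the mechanism found by Hartigan (1985) for normal mixtures, and studied by Liu et al. (2003) for gamma mixtures.

## 3 Application to the choice of the number of phases

The two bounds locate the boundary between consistent and inconsistent penalties.

**Theorem 3.1.** *Assume A2.*

*(i) Suppose that $\mathrm{pen}(n,p_0)=o(n)$ and that, for all large $n$,*
$$\mathrm{pen}(n,p)-\mathrm{pen}(n,p_0)>C_1\,p\log\log n\qquad\text{for all }p>p_0. \tag{3.1}$$
*Then almost surely $\hat p_n=p_0$ for all large $n$.*

*(ii) Suppose that, for some $\kappa<1/(9\nu)$ and every $p$,*
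$$\limsup_{n\to\infty}\frac{\mathrm{pen}(n,p)}{\log\log n}\le\kappa p.$$
*Then $\mathbb P(\hat p_n\le q)\to0$ for every $q$.*

The proof is given in Appendix C.

### 3.1 Comparing penalties

We use the inequality $p-p_0\ge p/(p_0+1)$, valid for $p>p_0$.

**BIC.** Let $\mathrm{pen}(n,p)=\frac12d_p\log n$, where $(d_p)$ is any strictly increasing sequence of positive integers. Then (3.1) holds. BIC is thus strongly consistent whether one counts $2p-1$ or $p^2+p-1$ parameters.

**Iterated logarithm penalties.** Let $\mathrm{pen}(n,p)=\kappa p\log\log n$. The estimator is strongly consistent if $\kappa\ge C_1(p_0+2)$, and diverges in probability if $\kappa<1/(9\nu)$. The minimal penalty per phase is therefore of order $\log\log n$.

Two choices are strongly consistent for every $f_0$ satisfying A2. One is $p\,\omega_n$, for any $\omega_n=o(n)$ with $\omega_n/\log\log n\to\infty$. The other is $C_1p^2\log\log n$.

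**AIC.** A penalty which does not depend on $n$ satisfies the hypothesis of part (ii). The order selected by AIC tends to infinity in probability, even when the data are exponential.

### 3.2 Densities which are not of phase type

Phase-type models are often used only as approximations. As Theorem 2.1 does not require A2, the argument of Barron and Cover (1991) gives the following bound, also proved in Appendix C.

**Corollary 3.2.** *Assume A1, and let $n\ge\max(N_0,B)$ and $\omega_n\ge C_0\log\log n$. Let $(\hat p,\hat f)$ be an estimator which maximises $\ell_n(f)-p\,\omega_n$ over $p\ge1$ and $f\in\mathcal F_p$, to within $1$. Then*
$$\mathbb E\,h^2(\hat f,f_0)\le2\inf_{q\ge1}\ \inf_{g\in\mathcal F_q}\Big\{\mathrm{KL}(f_0,g)+\frac{q\,\omega_n+6}{n}\Big\}.$$

## 4 Discussion

A charge of order $\log\log n$ per phase was shown to be necessary and sufficient for consistent selection, with no bound on the rates or on the number of phases. This justifies the use of BIC. It also supports the view, recorded by Bladt (2022), that BIC is conservative when every matrix entry is counted: that penalty is of order $p^2\log n$, whereas order $p\log\log n$ suffices.

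The constants were not optimised and are not meant for numerical use. In particular, the critical value of $\kappa$ is not identified. The theorems concern the supremum of the likelihood, which the EM algorithm need not find, although (2.2) applies to whatever density it returns.

Only independent, uncensored observations were considered. Rydén (1997) also studied the order of Markov-modulated Poisson processes. That problem is not settled here, since the truncation step relies on independence.

## Appendix A: Proof of Theorem 2.1

All constants in this appendix are universal, and $N_0$ is taken large enough. Put $L=\log N$ and $I=[N^{-3},N^3]$. The proof rests on four lemmas and two published results.

**(R1)** *Steepest increase* (conjectured by O'Cinneide, 1999; proved by Yao, 2002). For every $f\in\mathcal P_p$, the function $t^{1-p}f(t)$ is non-increasing on $(0,\infty)$.

**(R2)** *Trapezoidal rule* (Trefethen and Weideman, 2014, Theorem 5.1). Let $\psi$ be analytic in the strip $|\operatorname{Im}s|<\eta$ and tend to zero uniformly as $|\operatorname{Re}s|\to\infty$. Suppose that the integral of $|\psi|$ along each horizontal line in the strip is at most $K$. Then, for $\tau>0$,
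$$\Big|\int_{\mathbb R}\psi-\tau\sum_{k\in\mathbb Z}\psi(k\tau)\Big|\le\frac{2K}{e^{2\pi\eta/\tau}-1}.$$

**Lemma A.1.** *Let $f\in\mathcal P_p$ and $\theta=1/(40p)$. Then $f(t)\le p/t$ for all $t>0$. Moreover, $\phi_f$ has no pole in the closed sector $|\arg z|\le\pi/2+2\theta$, and $|\phi_f|\le100p$ there.*

*Proof.* By (R1),
$$1\ge\int_0^tf(s)\,ds\ge f(t)\int_0^t(s/t)^{p-1}ds=tf(t)/p,$$
which is the first claim.

Let $G$ be the generator on $p+1$ states obtained by appending the absorbing state to $A$. Fix states $i,j$. Add $\epsilon>0$ to every transition rate of $G$, and kill the process at rate $\epsilon$ in state $j$. The resulting matrix $A_\epsilon$ is invertible, and the killing time from state $i$ has density $\epsilon(e^{tA_\epsilon})_{ij}\in\mathcal P_{p+1}$. Applying (R1) and letting $\epsilon\to0$ shows that $t^{-p}(e^{tG})_{ij}$ is non-increasing. Hence, entrywise,
$$Ge^{tG}\le(p/t)\,e^{tG}.$$

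The rows of $Ge^{tG}$ sum to zero, so $\|Ge^{tG}\|\le2p/t$ in the maximum row sum norm. As usual for analytic semigroups, we deduce
$$\|G^ke^{tG}\|=\|(Ge^{tG/k})^k\|\le(2pk/t)^k\le k!\,(2ep/t)^k .$$
A Taylor expansion at $t$ gives $\|e^{\zeta G}\|\le2$ for complex $\zeta$ with $|\zeta-t|\le t/(4ep)$. Taking $t=|\zeta|$, and noting that $3\theta\le1/(4ep)$, we obtain $|S(\zeta)|\le2$ for $|\arg\zeta|\le3\theta$.

For real $z>0$, rotating the path of integration gives
$$\frac{1-\phi_f(z)}{z}=\int_0^\infty e^{-zt}S(t)\,dt=\int_0^{\infty e^{-3i\theta}}e^{-z\zeta}S(\zeta)\,d\zeta .$$
The last integral is analytic in the half-plane $\operatorname{Re}(ze^{-3i\theta})>0$, so the identity extends there. If $\pi/2\le\arg z\le\pi/2+2\theta$, then $\operatorname{Re}(ze^{-3i\theta})\ge|z|\sin\theta$, and so
$$|\phi_f(z)|\le1+2/\sin\theta\le100p.$$
The lower part of the sector follows by conjugation, and $|\phi_f|\le1$ when $\operatorname{Re}z\ge0$. ∎

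**Lemma A.2.** *Let $N\ge N_0$ and $p\le N^2$. There are nodes $z_1,\dots,z_M$, with $p\le M\le CpL^2$, and a finite set*
$$\mathcal Y\subset\{(\phi_f(z_k))_{k\le M}:f\in\mathcal P_p\},\qquad\log|\mathcal Y|\le CpL^3,$$
*together with functions $g_y$, $y\in\mathcal Y$, such that:*

*(a) $g_y\ge0$, $\int g_y\le1$, and $g_y(t)$ is an affine function of $y$ for each $t$;*

*(b) for every $f\in\mathcal P_p$ there is $y\in\mathcal Y$ with*
$$f\le(1+2N^{-2})g_y\ \text{ on }I,\qquad\int\sqrt{g_yf_0}\le\int\sqrt{ff_0}+2/N .$$

*Proof.* The function $\phi_f$ vanishes at infinity. By Lemma A.1, all its poles lie to the left of the rays $\arg z=\pm(\pi/2+\theta)$. Inverting the Laplace transform along these rays gives
$$f(t)=\frac1\pi\operatorname{Im}\int_{\mathbb R}\psi(s)\,ds,\qquad\psi(s)=ze^{zt}\phi_f(z),\quad z=e^{s+i(\pi/2+\theta)} .$$
In the strip $|\operatorname{Im}s|\le\theta/2$, the function $\psi$ is analytic and $\operatorname{Re}z\le-|z|/(81p)$. For $t\in I$, writing $u=e^{\operatorname{Re}s}$, we have
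$$|\psi(s)|\le100N^2u\exp(-uN^{-5}/81). \tag{A.1}$$
Thus (R2) applies with $\eta=\theta/2$ and $K=8100N^7$. With the step $\tau=\pi\theta/(20L)$, the quadrature error is at most $CN^{-13}$.

By (A.1), the terms with $k\tau<-10L$ contribute at most $CN^{-8}$. Since $e^{-v}\le24v^{-4}$, (A.1) also gives $|\psi(s)|\le CN^{22}u^{-3}$. So the terms with $k\tau>10L$ contribute at most $CN^{-8}$ as well.

Label the points $e^{k\tau\pm i(\pi/2+\theta)}$ with $|k|\tau\le10L$ as $z_1,\dots,z_M$. Then $p\le M\le CpL^2$, and
$$\sup_{t\in I}\Big|f(t)-\sum_{k=1}^Mb_k(t)\phi_f(z_k)\Big|\le CN^{-8},\qquad b_k(t)=\pm\frac{\tau z_ke^{z_kt}}{2\pi i},$$
with the sign of $\operatorname{Im}z_k$. The sum is real, and $|b_k(t)|\le N^{10}$.

Let $\mathcal Y$ be a maximal $N^{-20}$-separated subset, in the supremum norm, of the vectors $(\phi_f(z_k))_k$. Their coordinates have modulus at most $100N^2$, so $|\mathcal Y|\le(CN^{22})^{2M}$. If $y\in\mathcal Y$ is within $N^{-20}$ of the vector of $f$, then on $I$
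$$\Big|f-\sum_kb_ky_k\Big|\le CN^{-8}+MN^{-10}\le N^{-5}.$$
Define
$$g_y=(1+2N^{-2})^{-1}\Big(N^{-5}+\sum_kb_ky_k\Big)\mathbb 1_I .$$
For such a pair $(f,y)$,
$$f\le(1+2N^{-2})g_y\le f+2N^{-5}\qquad\text{on }I.$$
Taking for $f$ a density which generates $y$ proves (a). Part (b) follows since $\int_I\sqrt{2N^{-5}f_0}\le\sqrt2/N$. ∎

For a finite set $\mathcal Y\subset\mathbb C^M$, let $H_{\mathcal Y}(m)$ be the dimension of the space of functions on $\mathcal Y$ given by complex polynomials of degree at most $m$.

**Lemma A.3.** *For the set $\mathcal Y$ of Lemma A.2, and with $b=\lfloor m/p\rfloor$,*
$$H_{\mathcal Y}(m)\le\binom Mp\binom{m+p}{p}\binom{Mb+2p+2}{2p+2}.$$
*In particular, $m\le CpL^3$ implies $\log H_{\mathcal Y}(m)\le C'p\log L$.*

*Proof.* For each $y\in\mathcal Y$, fix polynomials $P,Q$ of degree at most $p$ with $Q(z_k)\ne0$ and $y_k=P(z_k)/Q(z_k)$ for all $k$.

In a monomial $y^\beta$ of degree at most $m$, fewer than $p$ exponents exceed $b$. Write $y^\beta=y^{\beta'}y^{\beta''}$, where $\beta'$ collects these exponents. There are at most $\binom Mp\binom{m+p}p$ possibilities for $\beta'$. For the other factor,
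$$y^{\beta''}=\frac{\prod_kP(z_k)^{\beta''_k}\,Q(z_k)^{b-\beta''_k}}{\prod_kQ(z_k)^b}.$$
The denominator does not depend on $\beta$. The numerator is a polynomial of degree at most $Mb$ in the $2p+2$ coefficients of $P$ and $Q$. This proves the first bound.

The second follows from $\binom uv\le(eu/v)^v$, because $M/p$, $m/p$ and $Mb/p$ are all at most $CL^5$. ∎

The next lemma combines the usual Hellinger bound for a single likelihood ratio (see Wong and Shen, 1995) with a truncated Hoeffding expansion. Its last step is the determinant argument behind Auerbach's lemma.

**Lemma A.4.** *Let $\mathcal Y\subset\mathbb C^M$ be finite, and let $(g_y)_{y\in\mathcal Y}$ satisfy part (a) of Lemma A.2. Put $\delta_y=1-\int\sqrt{g_yf_0}$. Let*
$$R\ge\max(\log|\mathcal Y|,\log N),\qquad m=\lceil502R\rceil,\qquad H=H_{\mathcal Y}(m).$$
*For $x\ge0$, with probability at least $1-e^{-x}-2e^{-2R}$,*
$$\ell_n(g_y)-\ell_n(f_0)+N\delta_y/2\le\log(3H^3)+2x$$
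*for all $y\in\mathcal Y$ and all $N/2\le n\le N$.*

*Proof.* Write $W_n(y)=\prod_{i\le n}(g_y/f_0)(X_i)$ and $w_y=e^{N\delta_y/2}$. The process $W_n(y)^{1/2}e^{n\delta_y}$ is a non-negative supermartingale started at $1$. By the maximal inequality, for $v>0$,
$$\mathbb P\Big(\max_{N/2\le n\le N}w_yW_n(y)\ge v\Big)\le v^{-1/2}e^{-N\delta_y/4}. \tag{A.2}$$
Take $v=1$ and sum over the $y$ with $N\delta_y>12R$. The claim then holds for all these $y$, outside an event of probability $e^{-2R}$. It remains to treat
$$\mathcal Y_0=\{y\in\mathcal Y:N\delta_y\le12R\}.$$

*Truncation.* Fix $y\in\mathcal Y_0$. Put $u=g_y/f_0-1$ and $s=\sqrt{g_y/f_0}-1$. Then
$$u=2s+s^2,\qquad\mathbb E\,s(X_1)=-\delta_y,\qquad\mathbb E\,s(X_1)^2\le2\delta_y.$$
Every complex $z$ satisfies $|1+z|\le1+\operatorname{Re}z+|z|^2/2$. So for complex $\xi$ with $|\xi|=e$,
$$|1+\xi u|\le|1+2\xi s|+es^2\le1+2s\operatorname{Re}\xi+(2e^2+e)s^2 .$$
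Taking expectations gives
$$\mathbb E|1+\xi u(X_1)|\le1+(4e+4e^2)\delta_y\le e^{41\delta_y}.$$

Expand
$$\prod_{i\le n}\big(1+\xi u(X_i)\big)=\sum_{j\geq 0}\xi^jU_{n,j}(y).$$
Cauchy's formula on $|\xi|=e$ and independence give, for $n\le N$,
$$\mathbb E|U_{n,j}(y)|\le e^{41n\delta_y-j}\le e^{492R-j}.$$
Let $T_n(y)=\sum_{j\le m}U_{n,j}(y)$. This is a polynomial in $y$ of degree at most $m$, with coefficients depending on the data. Since $W_n(y)=\sum_jU_{n,j}(y)$ and $w_y\le e^{6R}$,
$$\mathbb E\,w_y|W_n(y)-T_n(y)|\le e^{498R-m}.$$
There are at most $e^{2R}$ pairs $(n,y)$. By Markov's inequality, outside an event of probability $e^{500R-m}\le e^{-2R}$,
$$w_y|W_n(y)-T_n(y)|\le1\qquad\text{for all }y\in\mathcal Y_0,\ n\le N. \tag{A.3}$$

*Reduction to $H$ points.* The vectors $V_y=w_y(y^\beta)_{|\beta|\le m}$, $y\in\mathcal Y_0$, span a space of dimension $H'\le H$. Choose $y^1,\dots,y^{H'}\in\mathcal Y_0$ to maximise $|\det(V_{y^1},\dots,V_{y^{H'}})|$, computed in a fixed basis of this space. The choice does not depend on the data.

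By Cramer's rule, each $V_y$ is a combination of the $V_{y^i}$ with coefficients of modulus at most $1$. As $w_yT_n(y)$ is a linear functional of $V_y$,
$$w_y|T_n(y)|\le\sum_{i\le H'}w_{y^i}|T_n(y^i)|. \tag{A.4}$$
Apply (A.2) to each $y^i$ with $v=H^2e^{2x}$. The total failure probability is at most $e^{-x}$. Outside the three exceptional events, (A.3) and (A.4) give
$$w_yW_n(y)\le1+H(1+H^2e^{2x})\le3H^3e^{2x}$$
for all $y\in\mathcal Y_0$ and $N/2\le n\le N$. ∎

*Proof of Theorem 2.1.* Let $E$ be the event that $X_i\in I$ and $f_0(X_i)\ge N^{-6}$ for all $i\le N$. By A1 and $B\le N$,
$$\mathbb P(X_1\notin I)\le2N^{-2},\qquad\mathbb P\big(X_1\in I,\ f_0(X_1)<N^{-6}\big)\le N^{-3}.$$
Hence $\mathbb P(E^c)\le3/N$.

*Case $p\le N^2$.* Apply Lemma A.4 to the family of Lemma A.2, with $R=CpL^3\ge pL$ and with $x+p$ in place of $x$. The failure probabilities sum to at most
$$\sum_{p\ge1}\big(e^{-x-p}+2N^{-2p}\big)\le e^{-x}+1/N.$$
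Given $f\in\mathcal P_p$, take $y$ as in Lemma A.2(b). On $E$,
$$\ell_n(f)\le\ell_n(g_y)+1,\qquad\frac n2h^2(f,f_0)\le\frac{N\delta_y}2+1 .$$
The left side of (2.1) is therefore at most $\log(3H^3)+2x+2p+2$. By Lemma A.3, this is at most $C_0p\log L+2x$.

*Case $p>N^2$.* On $E$, Lemma A.1 gives $f(X_i)/f_0(X_i)\le pN^9\le p^6$. The left side of (2.1) is then at most
$$6N\log p+N\le7\sqrt p\,\log p\le p.$$
This completes the proof of (2.1).

Finally, take $N=2^j$ and $x=2\log\log N$. The failure probabilities are summable in $j$, and (2.2) follows from the Borel–Cantelli lemma. ∎

## Appendix B: Proof of Theorem 2.2

Constants here may depend on $f_0$ and $r$. We use one further published result.

**(R3)** (Bentkus, 2003). Let $\xi_1,\dots,\xi_n$ be independent, identically distributed, centred vectors in $\mathbb R^J$ with identity covariance. The probability that $n^{-1/2}\sum_i\xi_i$ lies in a given convex set differs from the standard Gaussian probability of that set by at most $CJ^{1/4}\mathbb E\|\xi_1\|^3/\sqrt n$, where $C$ is universal.

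Let $(\alpha,A)$ represent $f_0$ with $p_0$ phases, and put $\lambda_0=\max_i|A_{ii}|$. Then
$$f_0(t)=e^{-\lambda_0t}\sum_{k\ge0}c_k\frac{t^k}{k!},\qquad c_k=\alpha(A+\lambda_0)^ka\ge0 .$$
By the Cayley–Hamilton theorem, the first non-zero coefficient has an index $\nu-1\le p_0-1$. Since $f_0$ is bounded,
$$ct^{\nu-1}e^{-\lambda_0t}\le f_0(t)\le Ct^{\nu-1},\qquad t>0 .$$

Let $g_\lambda(t)=\lambda^\nu t^{\nu-1}e^{-\lambda t}/(\nu-1)!$ be the Erlang density. For $\lambda_0\le\lambda\le\mu$, the last display gives
$$\frac{g_\lambda}{f_0}\le C\lambda^\nu,\qquad\int\frac{g_\lambda g_\mu}{f_0}\le C\lambda^\nu,\qquad\int\frac{g_\lambda^2}{f_0}\ge c\lambda^\nu .$$
For large $\lambda$, put $\sigma_\lambda^2=\int g_\lambda^2/f_0-1$ and $s_\lambda=(g_\lambda/f_0-1)/\sigma_\lambda$. The variable $s_\lambda(X_1)$ has mean zero and variance one, and
$$|s_\lambda|\le C\lambda^{\nu/2},\qquad|\mathbb E\,s_\lambda(X_1)s_\mu(X_1)|\le C(\lambda/\mu)^{1/2}\quad\text{for }\lambda<\mu .$$

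Take $J=\lfloor\sqrt{\log n}\rfloor$ and $\lambda_j=(\log n)^{4j}$ for $1\le j\le rJ$. Write $s_j=s_{\lambda_j}$ and $Z_j=n^{-1/2}\sum_{i\le n}s_j(X_i)$. Then $|s_j|\le n^{o(1)}$ uniformly in $j$, and distinct scores have correlation at most $C(\log n)^{-2}$ in absolute value.

Split the indices into $r$ groups of size $J$. The covariance matrix $\Sigma$ of a group satisfies $\|\Sigma-\mathrm{Id}\|_F\le CJ(\log n)^{-2}\to0$. By Pinsker's inequality, the total variation distance between $\mathcal N(0,\Sigma)$ and $\mathcal N(0,\mathrm{Id})$ tends to zero.

Put $\zeta=\sqrt{\log J}$, and apply (R3) to the scores of a group multiplied by $\Sigma^{-1/2}$. The probability that every $Z_j$ in the group is below $\zeta$ is $\Phi(\zeta)^J+o(1)$, which tends to zero. With probability tending to one there are thus distinct indices $j_1,\dots,j_r$ with $Z_{j_l}\ge\zeta$. By Hoeffding's inequality, also with probability tending to one,
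$$\max_{j,k}\Big|\frac1n\sum_{i\le n}s_j(X_i)s_k(X_i)-\mathbb 1_{j=k}\Big|\le C(\log n)^{-2}.$$

On these events, set
$$u=\frac{\zeta}{2\sqrt n}\sum_{l=1}^rs_{j_l},\qquad f=(1+u)f_0 .$$
For large $n$, the density $f$ is a mixture of $f_0$ and $r$ Erlang densities with $\nu$ phases each. Hence $f\in\mathcal F_{p_0+r\nu}$; for (F3), note that $\nu=1$.

Since $\|u\|_\infty\to0$, we may use $\log(1+u)\ge u-u^2$. This gives
$$\ell_n(f)-\ell_n(f_0)\ge\frac{r\zeta^2}2-\frac{\zeta^2}4\big(r+o(1)\big)=\Big(\frac r8+o(1)\Big)\log\log n .\qquad∎$$

## Appendix C: Proofs of Theorem 3.1 and Corollary 3.2

To rule out underestimation, we need that diverging rates cannot imitate an additional phase. The argument below follows the invariant polytope approach of O'Cinneide (1991), and is included for completeness.

**Lemma C.1.** *If $f_j\in\mathcal F_p$ and $h(f_j,f_0)\to0$, then $f_0$ coincides almost everywhere with an element of $\mathcal F_p$.*

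*Proof.* Let $(\alpha_j,A_j)$ represent $f_j$. Let $D_i$ be $\{1,\dots,p\}$, $\{i,\dots,p\}$ or $\{i\}$ for (F1), (F2) or (F3) respectively.

By Helly's theorem, along a subsequence $\alpha_j\to\alpha$ and $(e^{tA_j}\mathbf 1)_i\to S_i(t)$ for all $t>0$ and all $i$. Each $S_i$ is non-increasing with values in $[0,1]$, and the survival function of $f_0$ is $\bar F_0=\sum_i\alpha_iS_i$.

Fix $t>0$, and pass to a further subsequence along which the substochastic matrices $e^{tA_j}$ converge. The semigroup property gives
$$S_i(t+\cdot)\in\operatorname{conv}\big(\{0\}\cup\{S_k:k\in D_i\}\big). \tag{C.1}$$
In particular, the finite-dimensional space $V$ spanned by the $S_i$ is invariant under shifts.

The elements of $V$ are continuous outside a common countable set. If $S_i$ had a discontinuity at $t_0$, every point of $(0,t_0)$ would be a discontinuity of one of its shifts. So all the $S_i$ are continuous. The shifts then form a continuous semigroup of linear maps on $V$. It follows that each $S_i$ is differentiable, and that $(S_i(t+\cdot)-S_i)/t\to S_i'$ in $V$ as $t\downarrow0$.

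By (C.1), these difference quotients lie in the cone generated by $-S_i$ and the $S_k-S_i$, $k\in D_i$. This cone is finitely generated, hence closed. Therefore
$$S_i'=\sum_{k\in D_i}\tilde A_{ik}S_k,\qquad\tilde A_{ik}\ge0\ \text{ for }k\ne i.$$
With $s_i=S_i(0+)$, monotonicity gives $\sum_{k\in D_i}\tilde A_{ik}s_k\le0$. Also $\sum_i\alpha_is_i=\bar F_0(0+)=1$.

Discard the indices with $s_i=0$, for which $S_i\equiv0$. On the remaining indices, put $\alpha_i'=\alpha_is_i$, and put $A_{ik}=\tilde A_{ik}s_k/s_i$ for $k\in D_i$ and $A_{ik}=0$ otherwise. Then $A\mathbf 1\le0$ and $\bar F_0(t)=\alpha'e^{tA}\mathbf 1$.

Finally, discard the phases which cannot be reached from the support of $\alpha'$. Since $\bar F_0(t)\to0$, absorption is certain from each remaining phase, so the remaining matrix is invertible. It has the required zero pattern and at most $p$ rows. ∎

*Proof of Theorem 3.1.* The estimator maximises $\Lambda_n(p)-\mathrm{pen}(n,p)$.

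(i) The value at $p_0$ is at least $-\mathrm{pen}(n,p_0)$. By (2.2) and (3.1), almost surely for large $n$ the value at every $p>p_0$ is strictly smaller.

If $p_0>1$, Lemma C.1 gives $\gamma=\inf_{f\in\mathcal F_{p_0-1}}h^2(f,f_0)>0$. By (2.2), the value at every $p<p_0$ is eventually at most
$$-n\gamma/2+C_1p_0\log\log n,$$
which is below $-\mathrm{pen}(n,p_0)$ for large $n$.

(ii) Fix $q$. By (2.2), the value at every $p\le q$ is eventually at most $C_1q\log\log n$. By Theorem 2.2, with probability tending to one the value at $p_0+r\nu$ is at least
$$\big(r/9-\kappa(p_0+r\nu)-o(1)\big)\log\log n .$$
Since $\kappa\nu<1/9$, this is the larger of the two once $r$ is fixed and large enough. ∎

*Proof of Corollary 3.2.* Let
$$W=\sup_{p\geq 1}\ \sup_{f\in\mathcal F_p}\Big\{\ell_n(f)-\ell_n(f_0)+\frac n2h^2(f,f_0)-p\,\omega_n\Big\}.$$
Theorem 2.1 with $N=n$ gives $\mathbb P(W>v)\le e^{-v/2}+4/n$ for $v\ge0$. Hence $\mathbb E\min(W_+,n/2)\le4$.

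Fix $g\in\mathcal F_q$ with $\mathrm{KL}(f_0,g)<\infty$, and put $\Delta=\ell_n(f_0)-\ell_n(g)$. Then $\mathbb E\Delta=n\,\mathrm{KL}(f_0,g)$. Also $\mathbb P(\Delta<-v)\le e^{-v}$, so $\mathbb E\Delta_-\le1$. Consider
$$Y=\frac n2h^2(\hat f,f_0)-\Delta-q\,\omega_n-1 .$$
The definition of $\hat f$ gives $Y\le W$, and $h^2\le1$ gives $Y\le n/2+\Delta_-$. Therefore $Y\le\min(W_+,n/2)+\Delta_-$, and $\mathbb EY\le5$. Rearranging gives the stated bound. ∎
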